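\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\da}{\mbox{-}}
\newcommand{\Pm}{\mathbb{P}^*}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\OP}{\mathcal{OP}}
\DeclareMathOperator{\Rev}{R}
\DeclareMathOperator{\occ}{occ}
\DeclareMathOperator{\bDes}{bDes}
\DeclareMathOperator{\bMAJ}{bMAJ}
\DeclareMathOperator{\MAK}{MAK}
\DeclareMathOperator{\MIL}{MIL}
\DeclareMathOperator{\rsb}{rsb}
\DeclareMathOperator{\st}{st}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title{Reversal of dashed patterns with arbitrary blocks,\\ and the last Wilf-equivalence of length four}
\author{Claude}
\date{Autonomous unpublished manuscript}

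\begin{document}
\maketitle

\begin{abstract}
Kasraoui proved that a connected dashed pattern with decreasing blocks is strongly Wilf-equivalent to the pattern with the same blocks in reverse order. We extend this theorem to blocks of arbitrary shape, under a condition that we call separation. For patterns without repeated letters, separation is necessary and sufficient for the existence of a run-preserving bijection that reverses every occurrence. It holds for a positive proportion of the patterns of type $(k,\ldots,k)$ as $k\to\infty$. We also prove the conjecture of Baxter and Shattuck that $14\da2\da3$ and $2\da14\da3$ are Wilf-equivalent, which was the last open case in the Wilf-classification of dashed permutation patterns of length four. Finally, we prove Kasraoui's conjecture that $(\bDes,\MIL+\bMAJ)$ and $(\bDes,\MAK+\bMAJ)$ are equidistributed on ordered set partitions.
\end{abstract}

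\section{Introduction and main results}

This paper strengthens the results of Kasraoui~\cite{Ka} on dashed patterns and on ordered set partitions.

\subsection{Reversing the order of the blocks}

Let $\Pm$ be the set of words on the positive integers. A \emph{factor} of a word is a contiguous subword. A \emph{dashed pattern} $p=\tau_1\da\cdots\da\tau_\ell$ is a word whose set of letters is $[d]=\{1,\ldots,d\}$ for some $d$, cut into nonempty \emph{blocks} $\tau_i$. Its \emph{type} is the sequence of the lengths of its blocks. An \emph{instance} $u=u_1\da\cdots\da u_\ell$ of $p$ is obtained by applying a strictly increasing map to the letters of $p$. An \emph{occurrence} of $u$ in a word $w$ is a choice of $\ell$ disjoint factors of $w$ equal, from left to right, to $u_1,\ldots,u_\ell$. We write $\occ(u,w)$ for their number. The occurrences of $p$ are the occurrences of its instances. Put
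\[
\Rev p=\tau_\ell\da\cdots\da\tau_1,\qquad \Rev u=u_\ell\da\cdots\da u_1 .
\]

Let $\F\subseteq\Pm$ have finitely many words of each length. Two patterns are \emph{$\F$-Wilf-equivalent} if, in each length, they are avoided by equally many words of $\F$. Two tuples of patterns are \emph{strongly} $\F$-Wilf-equivalent, written $\sim_*$, if in each length their vectors of numbers of occurrences have the same distribution on $\F$.

The \emph{descending runs} of a word are its maximal strictly decreasing factors. The collection $\F$ is \emph{run-complete} if membership in $\F$ depends only on the multiset of descending runs. Examples are the set $\Sym$ of all permutations, the words on a finite alphabet, and the compositions of an integer with parts in a given set. A pattern is \emph{piecewise decreasing} if its blocks are strictly decreasing. It is \emph{connected} if no block lies entirely below a neighbouring block. The main theorem of~\cite{Ka} is the following.

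\medskip
\noindent\textbf{Result A} (\cite[Theorem 1.4]{Ka}). \emph{If $p_1,\ldots,p_m$ are piecewise decreasing and connected, then $(p_1,\ldots,p_m)\sim_*(\Rev p_1,\ldots,\Rev p_m)$ on every run-complete collection.}
\medskip

Families with non-monotone blocks were later treated by Baxter and Shattuck~\cite{BS}, Mansour and Shattuck~\cite{MS}, and Chen and Narayanan~\cite{CN}. Those families have at most one dash, and the statements concern avoidance.

The first hypothesis of Result~A cannot simply be erased: $13\da2$ is connected, but the run-complete collection $\{132\}$ distinguishes it from $2\da13$. We replace both hypotheses by a single one, based on a notion of run adapted to the patterns.

\begin{defn}
Let $\cP$ be a finite set of dashed patterns. A \emph{copy} of a block is a word order isomorphic to it. A \emph{link} of a word $w$ is a factor, at a given position, which is either a descent $w_iw_{i+1}$ (that is, $w_i>w_{i+1}$) or a copy of a block of a pattern of $\cP$. The gap between two adjacent letters is \emph{covered} if some link contains both. A \emph{cluster} is a nonempty word all of whose gaps are covered. The \emph{$\cP$-runs} of $w$ are the clusters obtained by cutting $w$ at its uncovered gaps.
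\end{defn}

For example, if $\cP=\{351\da462\}$, the $\cP$-runs of $57462138$ are $574621$, $3$ and $8$. Let $\W_\cP(\M)$ be the set of words whose multiset of $\cP$-runs is $\M$. We call $\F$ \emph{$\cP$-complete} if it is a union of such sets. Since descents are never cut, every run-complete collection is $\cP$-complete.

\begin{defn}
The set $\cP$ is \emph{separated} if, for every instance $u$ of a pattern of $\cP$ and every $i$ with $u_i\ne u_{i+1}$, no cluster contains $u_i$ and $u_{i+1}$ as disjoint factors, in either order.

A \emph{reversing map} for $\cP$ is a bijection $\Phi$ of $\Pm$ which preserves the multiset of descending runs and satisfies $\occ(u,w)=\occ(\Rev u,\Phi(w))$ for all words $w$ and all instances $u$ of patterns of $\cP$.
\end{defn}

\begin{thm}\label{thm:main}
Every separated set $\cP=\{p_1,\ldots,p_m\}$ has a reversing map which preserves the multiset of $\cP$-runs. Consequently
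\[
(p_1,\ldots,p_m)\sim_*(\Rev p_1,\ldots,\Rev p_m)
\]
on every $\cP$-complete collection, and in particular on every run-complete collection.
\end{thm}

If the collection is also closed under reading words backwards, then $\Rev p_i$ may be replaced by its mirror image, which is $p_i$ with each block read backwards.

When all blocks are decreasing, the clusters are the decreasing words, the $\cP$-runs are the descending runs, and separated means connected. So Theorem~\ref{thm:main} contains Result~A. In that case the involution of Clarke, Steingr\'{\i}msson and Zeng~\cite{CSZ}, used in~\cite{Ka}, is a reversing map.

To describe new cases, call a pattern \emph{interlaced} if, whenever two neighbouring blocks differ, the last letter of each is smaller than the first letter of the other.

\begin{cor}\label{cor:criteria}
Let $\cP$ be a finite set of interlaced patterns. Then $\cP$ is separated, so that Theorem~\ref{thm:main} applies, in each of the following cases.
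\begin{enumerate}
\item[(1)] All blocks are weakly decreasing.
\item[(2)] All blocks have the same length, the first letter of each block exceeds its last letter, and no proper suffix of length at least $2$ of a block is order isomorphic to a prefix of a block.
\end{enumerate}
\end{cor}

For instance, on every run-complete collection,
\[
311\da2\sim_*2\da311,\qquad 351\da462\sim_*462\da351,\qquad 471\da582\da693\sim_*693\da582\da471 .
\]
Of the $(\ell k)!$ patterns with $\ell$ blocks of length $k$ and no repeated letter, Result~A covers a proportion at most $1/k!^{\ell}$. Theorem~\ref{thm:main} covers a proportion bounded away from zero.

\begin{cor}\label{cor:density}
For every $\ell\ge2$ there is $c>0$ such that, for all large $k$, at least $c\,(\ell k)!$ patterns $p$ with $\ell$ blocks of length $k$ and no repeated letter have the following two properties: $p\sim_*\Rev p$ on every run-complete collection, and $\Rev p$ cannot be obtained from $p$ by mirror image and complementation.
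\end{cor}

The next theorem shows that separation is the right hypothesis.

\begin{thm}\label{thm:converse}
Suppose that $\cP$ is not separated.
\begin{enumerate}
\item[(1)] If no pattern of $\cP$ has a repeated letter, then $\cP$ has no reversing map.
\item[(2)] If the patterns of $\cP$ are piecewise decreasing and $\Rev p\neq p$ for at least one of them, then $\cP$ has no reversing map.
\item[(3)] Suppose that no pattern of $\cP$ has a repeated letter. Suppose also that all blocks are decreasing, or that no block has a copy of a block as a proper factor. Then there are $p\in\cP$ and a $\cP$-complete collection $\F$ such that $p$ and $\Rev p$ are not even $\F$-Wilf-equivalent.
\end{enumerate}
\end{thm}

Thus, for patterns without repeated letters, a reversing map exists if and only if $\cP$ is separated, whatever the blocks are. We show in Section~\ref{sec:example} that the hypothesis on the blocks in~(3) cannot be dropped.

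\subsection{Patterns of length four}

One application of Result~A in~\cite{Ka} was to the $\Sym$-Wilf-classification of the patterns of length four. It gives, among others, $2\da14\da3\sim_*2\da41\da3$ and $13\da24\sim_*24\da13$. Baxter and Shattuck~\cite[Conjecture 22]{BS} then reduced the classification to two conjectured equivalences. Beaton and Britt~\cite{BB} have just proved the first, which concerns $23\da1\da4$. The second involves a permutation of the blocks of $2\da14\da3$ that is not a reversal. It was left open by Bouvel, Guerrini, Rechnitzer and Rinaldi~\cite{BGRR} and is restated in~\cite[Conjecture 6.1(1)]{BB}. We prove it.

\begin{thm}\label{thm:four}
The patterns $14\da2\da3$, $2\da14\da3$ and $2\da41\da3$ are $\Sym$-Wilf-equivalent.
\end{thm}

So the permutations avoiding $14\da2\da3$ are counted by the semi-Baxter numbers $1,2,6,23,104,530,\ldots$ of~\cite{BGRR}. The only other equivalence listed as unproved in~\cite{BB} is that of $13\da24$ and $24\da13$, which follows from Result~A. With the results and computations of these papers, Theorem~\ref{thm:four} therefore completes the classification in length four.

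\subsection{Ordered set partitions}

Let $\OP_n^k$ be the set of ordered partitions $\pi=B_1|\cdots|B_k$ of $[n]$ into $k$ nonempty blocks. An index $j$ is a \emph{block descent} if $\min B_j>\max B_{j+1}$. Write $\bDes\pi$ for the number of block descents and $\bMAJ\pi$ for their sum. Let $\rsb_i\pi$ count the blocks $B$ to the right of the block of $i$ such that $\min B<i<\max B$. Put
\[
\MIL\pi=\sum_{j=1}^k(j-1)|B_j|,\qquad
\MAK\pi=\sum_{i=1}^n\rsb_i\pi+\sum_{j=1}^k(n-\max B_j).
\]
Our last result is Conjecture~4.1 of~\cite{Ka}.

\begin{thm}\label{thm:OP}
For $n\ge k\ge1$, the pairs $(\bDes,\MIL+\bMAJ)$ and $(\bDes,\MAK+\bMAJ)$ have the same distribution on $\OP_n^k$.
\end{thm}

As explained in~\cite{Ka}, this unifies two known results. Forgetting $\bDes$ gives an equidistribution that follows from the work of Steingr\'{\i}msson~\cite{St} and of Kasraoui and Zeng~\cite{KZ}. The case $\bDes=0$ is the theorem of Foata and Zeilberger~\cite{FZ} on $(\mathrm{des},\mathrm{maj})$ and $(\mathrm{des},\mathrm{mak})$.

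\medskip
Section~\ref{sec:clusters} contains the proofs of the results on reversal. Theorems~\ref{thm:four} and~\ref{thm:OP} are proved in Sections~\ref{sec:trees} and~\ref{sec:OP}. Section~\ref{sec:end} discusses what remains open.

\section{Clusters and reversing maps}\label{sec:clusters}

\subsection{Inclusion-exclusion: Proof of Theorem~\ref{thm:main}}\label{sec:main}

We use the marking argument behind the cluster method of Goulden and Jackson~\cite{GJ}; see~\cite{Ba} for an earlier use of that method with dashed patterns. It takes the place of the partially commutative monoid of~\cite{Ka}.

Fix a finite multiset $\M$ of clusters. An \emph{arrangement} is a sequence $\pi=C_1|\cdots|C_r$ whose multiset of terms is $\M$. A \emph{bridge} of $\pi$ is a link of the word $C_1\cdots C_r$ which crosses at least one bar. All gaps inside the $C_j$ are covered. Hence erasing the bars is a bijection from the arrangements without bridges onto $\W_\cP(\M)$.

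Let $\occ(u,\pi)$ count the occurrences of $u$ in $C_1\cdots C_r$ in which no block crosses a bar. Consider the vectors
\[
X(\pi)=\big(\occ(u,\pi)\big)_u,\qquad Y(\pi)=\big(\occ(\Rev u,\pi)\big)_u,
\]
indexed by all instances $u$ of patterns of $\cP$. Define $X(w)$ and $Y(w)$ for words in the same way. If $\pi$ has no bridge, erasing its bars changes neither vector. So, for every real-valued function $f$,
\begin{equation}\label{eq:IE}
\sum_{w\in\W_\cP(\M)}f(X(w))=\sum_{(\pi,S)}(-1)^{|S|}f(X(\pi)),
\end{equation}
where $\pi$ runs over the arrangements and $S$ over the sets of bridges of $\pi$. The same holds for $Y$.

Given $(\pi,S)$, cut $\pi$ at the bars which no member of $S$ crosses, and call the resulting parts \emph{pieces}. Write the pieces in reverse order, each keeping its own bars and its own members of $S$. This defines an involution $(\pi,S)\mapsto(\pi',S')$ with $|S'|=|S|$.

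Each piece, with its bars erased, is a cluster. Since $\cP$ is separated, the blocks of an occurrence of $u$ or of $\Rev u$ which lie in one piece are all equal. So a set of factors forms an occurrence of $u$ in $\pi$ if and only if it forms an occurrence of $\Rev u$ in $\pi'$. That is, $X(\pi)=Y(\pi')$.

By~\eqref{eq:IE}, the vectors $X$ and $Y$ are equidistributed on the finite set $\W_\cP(\M)$. Hence some bijection $\Phi$ of this set satisfies $X(w)=Y(\Phi(w))$. Doing this for every $\M$ gives the reversing map. Summing over the instances of each $p_i$ gives the strong equivalence. \qed

\subsection{Applications}

\paragraph{Proof of Corollary~\ref{cor:criteria}.}
Let $x$ and $y$ be disjoint copies of blocks in a cluster, with $x$ on the left. Since the patterns are interlaced, it suffices to show that the last letter of $x$ is at least the first letter of $y$. In case~(1) this holds because clusters are weakly decreasing.

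In case~(2), two copies of blocks at different positions share at most one position. So an end position of one copy is never interior to another. Start at the last letter of $x$ and move to the right as follows. If a copy of a block begins at the current position, jump to its last letter. Otherwise move one step; the gap crossed lies in no copy, so it is a descent. We never land in the interior of a copy, and we cannot jump over the first letter of $y$. Each move decreases the current letter, which proves the claim. \qed

\paragraph{Proof of Corollary~\ref{cor:density}.}
B\'ona~\cite{Bo} showed that a positive proportion of permutations are non-overlapping. We need a variant for several blocks with prescribed ends.

Generate a uniform pattern from $\ell k$ independent uniform numbers in $(0,1)$. Fix $r\ge2$ and let $k\ge4r$. Let $E$ be the event that, in every block, the first $r$ letters increase and exceed $1/2$, while the last $r$ letters decrease and are less than $1/2$. Its probability is positive and does not depend on $k$. On $E$ the pattern is interlaced, and each block starts higher than it ends. Conditionally on $E$, the remaining \emph{middle} letters are independent and uniform.

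Fix two blocks $\tau,\tau'$, possibly the same, and let $2\le s<k$. We bound the conditional probability that the suffix of $\tau$ and the prefix of $\tau'$ of length $s$ are order isomorphic. In such a prefix, the first $\min(r,s)$ letters increase and the last $\min(r,s)$ letters decrease.
\begin{itemize}
\item If $s\le2r-2$, this is impossible.
\item If $2r-1\le s<3r$, the last $r-1$ letters of the prefix are middle letters. The probability is at most $1/(r-1)!$.
\item If $s\ge3r$, put $d=k-s$. For $r<j\le s-r$, the $j$th letter of $\tau'$ and the $(j+d)$th letter of $\tau$ are middle letters. By the parity of $\lfloor j/d\rfloor$, choose a set $I$ of at least half of these indices with $I\cap(I+d)=\emptyset$. The probability is at most $1/|I|!\le1/\lceil(s-2r)/2\rceil!$.
\end{itemize}
The sum over $\tau,\tau'$ and $s$ is at most
\[
\ell^2\Big(\frac{r+1}{(r-1)!}+\sum_{i\ge r}\frac1{\lceil i/2\rceil!}\Big),
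\]
which is less than $1/2$ when $r$ is large in terms of $\ell$. For such an $r$, Corollary~\ref{cor:criteria}(2) applies with conditional probability at least $1/2$.

Finally, $\Rev p\neq p$. On $E$, the blocks of $\Rev p$ begin with an ascent and start higher than they end. The mirror image and the complement of $p$ fail the second property, and the mirror image of the complement fails the first. \qed

\subsection{Necessity: Proof of Theorem~\ref{thm:converse}}

The sets $\cP$ and $\Rev\cP$ have the same clusters, and the inverse of a reversing map for $\cP$ is a reversing map for $\Rev\cP$. So we may exchange these two sets.

In (1) and (3) the patterns have no repeated letters. Breaking ties in a cluster and spreading out its values then preserves its links, and any pair of consecutive blocks of an instance that it contains. In these parts we may thus take clusters with distinct letters, and with as many unused values around each letter as we need.

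\paragraph{Part (1).}
We may assume that a cluster $C$ contains $u_i$ to the left of $u_{i+1}$, where $u$ is an instance of a pattern of $\cP$ whose other blocks use new letters. Write $u_1,\ldots,u_{i-1}$ before $C$ and $u_{i+2},\ldots,u_\ell$ after it. In the same way, using new letters each time, complete every link of $C$ which is a copy of a block to an occurrence of a pattern of $\cP$. We obtain a word $w$ with distinct letters.

Let $\Phi$ be a reversing map. Then $\Phi(w)$ is a rearrangement of $w$. It has every descent of $w$ as a factor, and also every block of the occurrences just built. So every link of $C$ is a factor of $\Phi(w)$, and therefore $C$ is a factor of $\Phi(w)$. Thus $u_i$ precedes $u_{i+1}$ in $\Phi(w)$. This gives $\occ(\Rev u,\Phi(w))=0$, whereas $\occ(u,w)=1$.

\paragraph{Part (2).}
Choose $p,p'\in\cP$, possibly equal, with $p$ not connected and $\Rev p'\ne p'$. Suppose both have at most $L$ blocks, and put $r=L^2$. We build decreasing words $D_1,\ldots,D_r$, all beginning with the same very large letter and ending with $1$. They are the descending runs of $w=D_1\cdots D_r$. A reversing map must send $w$ to $w^\rho=D_{\rho(1)}\cdots D_{\rho(r)}$ for some permutation $\rho$ of $[r]$.

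Reserve pairwise disjoint intervals $I_\rho$ of intermediate values, one for each $\rho$. We use the letters of $I_\rho$ to rule out $w^\rho$. By the Erd\H{o}s--Szekeres theorem, some $L$ of the words $D_j$ appear in $w^\rho$ either in the same order as in $w$ or in the opposite order.

In the first case, take an instance $u$ of $p'$ with letters in $I_\rho$, and insert its blocks in order into distinct words among these $L$. Then $u$ occurs in $w$, and the letters of $I_\rho$ spell $u_1\cdots u_\ell$ in $w^\rho$. If $\Rev u$ occurred in $w^\rho$, we would have $u_1\cdots u_\ell=u_\ell\cdots u_1$. The decreasing words $u_1$ and $u_\ell$ would have the same last letter, and one would be a prefix of the other, so they would be equal. By induction $\Rev p'=p'$, which is false.

In the second case, take an instance $u$ of $p$ with letters in $I_\rho$, and an index $i$ such that one of $u_i,u_{i+1}$ lies entirely below the other. Insert the blocks as before, except that $u_i$ and $u_{i+1}$ go into the same word $D_j$. The letters of $I_\rho$ spell
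\[
u_1\cdots u_{i-1}\,x\,u_{i+2}\cdots u_\ell\ \text{ in } w,\qquad
u_\ell\cdots u_{i+2}\,x\,u_{i-1}\cdots u_1\ \text{ in } w^\rho,
\]
where $x$ is one of the two different words $u_iu_{i+1}$ and $u_{i+1}u_i$. So exactly one of $\occ(u,w)$ and $\occ(\Rev u,w^\rho)$ is nonzero.

Hence no $w^\rho$ can be the image of $w$.

\paragraph{Part (3).}
It suffices to find $p\in\cP\cup\Rev\cP$ and $\M$ such that some word of $\W_\cP(\M)$ contains $p$ and none contains $\Rev p$.

Suppose first that, for some $p=\tau_1\da\cdots\da\tau_\ell$ in $\cP\cup\Rev\cP$, the gap between two blocks $\tau_i$ and $\tau_{i+1}$ is covered in the word $\tau_1\cdots\tau_\ell$. This always happens when all blocks are decreasing. Let $\M$ be the multiset of $\cP$-runs of this word. In every word of $\W_\cP(\M)$, the last letter of $\tau_i$ is followed by the first letter of $\tau_{i+1}$. This excludes $\tau_\ell\cdots\tau_1$, which is the only rearrangement containing $\Rev p$.

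Suppose now that there is no such gap. Then the second hypothesis on the blocks holds, so
\begin{equation}\label{eq:anti}
\text{no copy of a block is a proper factor of a copy of a block.}
\end{equation}
Take a shortest cluster $C$ containing, from left to right, two consecutive blocks $u_i,u_{i+1}$ of an instance $u$ of some $p\in\cP\cup\Rev\cP$. By~\eqref{eq:anti}, a link covering a gap between $u_i$ and $u_{i+1}$ reaches neither to the left of $u_i$ nor to the right of $u_{i+1}$. So the factor from $u_i$ to $u_{i+1}$ inclusive is a cluster. By minimality, $u_i$ is a prefix of $C$ and $u_{i+1}$ is a suffix. The same is true of any other such pair of blocks in $C$.

Choose the other blocks of $u$ with new letters, and let
\[
w=u_1\cdots u_{i-1}\,C\,u_{i+2}\cdots u_\ell .
\]
By~\eqref{eq:anti}, a link joining two of these $\ell-1$ factors would lie inside some $u_ju_{j+1}$, and we have excluded this. So these factors form the multiset $\M$ of $\cP$-runs of $w$. The word $w$ contains $p$.

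Suppose that an instance $v$ of $\Rev p$ occurs in some $w'\in\W_\cP(\M)$. Each block of $v$ lies in a $\cP$-run. A run $u_j$ holds at most one block, which is then all of $u_j$. The run $C$ holds at most two. As there are $\ell$ blocks, all these bounds are attained. The two blocks in $C$ are a prefix and a suffix, so they equal $u_i$ and $u_{i+1}$ by~\eqref{eq:anti}. Hence $v$ has the same letters as $u$, that is, $v=\Rev u$. This is impossible, because $u_i$ precedes $u_{i+1}$ in $w'$. \qed

\section{Two generating trees with the same labels}\label{sec:trees}

This section proves Theorem~\ref{thm:four}. The patterns $2\da14\da3$ and $2\da41\da3$ are equivalent by Result~A and mirror image, so we compare $14\da2\da3$ with $2\da41\da3$.

\subsection{The trees}

For a word $u$ on two letters $a,b$, define:
\begin{itemize}
\item $g(u)$, the position of the first $a$ in $u$;
\item $h(u)$, the number of $a$'s in $u$ plus the number of $b$'s after the last $a$.
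\end{itemize}
If $u$ contains no $a$, put $g(u)=h(u)=|u|$. For $f\in\{g,h\}$, let $T_f$ be the tree whose root, at depth $0$, is labelled by the empty word, and in which a node labelled $w$ has one child labelled
\[
b^{f(u)}\,a\,v
\]
for each of the $|w|+1$ factorizations $w=uv$. The two rules differ. The children of $aa$ are $aaa,baa,ba$ in $T_g$ and $aaa,baa,bba$ in $T_h$. Those of $ba$ are $aba,baa,bba$ in $T_g$ and $aba,baa,ba$ in $T_h$.

\begin{prop}\label{prop:trees}
The nodes at depth $n$ in $T_g$ (resp., $T_h$) are equinumerous with the permutations of $[n]$ avoiding $2\da41\da3$ (resp., $14\da2\da3$).
\end{prop}

\begin{proof}
By~\cite[Section 3.2]{BGRR}, the nonempty permutations avoiding $2\da41\da3$ have a generating tree with root $(1,1)$ and rule
\[
(x,y)\ \rightsquigarrow\ (1,y+1),\ldots,(x,y+1),\ (x+y,1),\ldots,(x+1,y).
\]
Give the word $b^jav$ the pair $(x,y)=(|v|+1,j+1)$. The node of $T_g$ at depth $1$ gets $(1,1)$. The prefixes $u=b^i$ with $0\le i\le j$ yield the pairs $(x+y-i,i+1)$. The longer prefixes yield $(x,y+1),\ldots,(1,y+1)$. This proves the claim for $T_g$.

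We turn to $14\da2\da3$. Deleting the maximum $n$ of an avoider gives an avoider. Indeed, if a new adjacency $xy$ were the first block of an occurrence, then $xn$ would have been one.

Let the \emph{rank} of a letter be the greatest length of an increasing subsequence starting with it. Inserting $n+1$ into an avoider of length $n$ gives an avoider exactly when $n+1$ is placed at the front, or just after a letter of rank at most $2$. Label an avoider by reading it from left to right, writing $a$ for each letter of rank $1$ and $b$ for each letter of rank $2$. The allowed places for $n+1$ then correspond to the factorizations $uv$ of the label.

After the insertion, $n+1$ has rank $1$ and the letters to its right keep their ranks. To its left, rank $1$ becomes rank $2$, and ranks at least $3$ stay at least $3$. Let $x$ be a letter of old rank $2$ to the left of $n+1$. It keeps rank $2$ exactly when no larger letter lies between it and $n+1$. Every old letter after $x$ and larger than $x$ had rank $1$. Conversely, the first letter of old rank $1$ after $x$ is the largest old letter after $x$, so it exceeds $x$. Hence $x$ keeps rank $2$ exactly when its symbol $b$ is followed by no $a$ in $u$. The new label is therefore $b^{h(u)}av$.
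\end{proof}

\subsection{An operator identity: Proof of Theorem~\ref{thm:four}}

By Proposition~\ref{prop:trees}, the theorem follows from the next result.

\begin{prop}
For every $n$, the trees $T_g$ and $T_h$ have the same multiset of labels at depth $n$.
\end{prop}

\begin{proof}
Let $\nu_f(w)$ be the sum of $t^{\mathrm{depth}}$ over the nodes of $T_f$ labelled $w$. Since $f(u)\le|u|$, the family $\nu=\nu_f$ satisfies
\begin{equation}\label{eq:nu}
\nu(w)\in t^{|w|}\mathbb{Z}[[t]],\qquad \nu(b^n)=\delta_{n,0},\qquad
\nu(b^nav)=t\sum_{u:\,f(u)=n}\nu(uv).
\end{equation}
These conditions determine $\nu$, by induction on the exponent of $t$. We construct one family that satisfies them for both $f=g$ and $f=h$.

\smallskip
\emph{The operators.} Let $V=\mathbb{Z}[[t,z]]$, let $\mathfrak m$ be its ideal $(t,z)$, and write $e$ for the element $1$ of $V$. We use $\mathbb{Z}[[t]]$-linear operators acting on $V$ \emph{from the right}. Call an operator \emph{raising} if it maps $\mathfrak m^n$ into $\mathfrak m^{n+1}$ for all $n\ge0$. Such an operator is determined by the images of the powers $z^n$, and the image of $z^n$ may be chosen freely in $\mathfrak m^{n+1}$.

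Let $B$ be multiplication by $z$. Given a raising operator $A$, let $\hat u$ be the operator obtained from a word $u$ by substituting $A,B$ for $a,b$. The sums
\[
Z=\sum_u\hat u=(1-A-B)^{-1},\qquad G_n=\sum_{g(u)=n}\hat u,\qquad H_n=\sum_{h(u)=n}\hat u
\]
converge $\mathfrak m$-adically. With $C=(1-B)^{-1}A$, the definitions of $g$ and $h$ give
\begin{equation}\label{eq:GH}
G_0=1,\qquad G_{n+1}=B^{n+1}+B^nAZ,\qquad H_n=\sum_{i+j=n}C^iB^j .
\end{equation}
We choose $A$ so that
\begin{equation}\label{eq:fix}
eB^nA=t\,eG_n\qquad(n\ge0).
\end{equation}
To see that this is possible, send each raising operator $A$ to the operator $A'$ defined by $z^nA'=t\,eG_n$. It is raising because $|u|\ge g(u)$. If two choices of $A$ agree modulo $t^k$, the resulting operators $A'$ agree modulo $t^{k+1}$. So iteration converges to a raising fixed point, which satisfies~\eqref{eq:fix}.

By~\eqref{eq:fix}, the family $\nu(w)=(e\hat w)|_{z=0}$ satisfies~\eqref{eq:nu} for $f=g$. It also does so for $f=h$ once we prove that
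\begin{equation}\label{eq:goal}
eG_n=eH_n\qquad(n\ge0).
\end{equation}

\smallskip
\emph{A commutation.} By~\eqref{eq:GH} and~\eqref{eq:fix}, we have $z^nBA=t\,z^n(B+AZ)$ for all $n\ge0$. Since $AZ=(1-B)Z-1$, this says that $BA=t(1-B)(Z-1)$. Using $C=A+BC$, we get
\begin{equation}\label{eq:BC}
BC=t(Z-1),\qquad B+C=A+B+t(Z-1).
\end{equation}
Both right-hand sides commute with $Z$. For a central indeterminate $x$,
\[
\sum_{n\ge0}H_nx^n=(1-xC)^{-1}(1-xB)^{-1}=\big(1-x(B+C)+x^2BC\big)^{-1}.
\]
Hence every $H_n$ commutes with $Z$.

\smallskip
\emph{Conclusion.} The case $n=0$ of~\eqref{eq:fix} is $eA=te$. So~\eqref{eq:BC} gives $eC=t\,eZ$, and therefore
\[
eH_{n+1}=eB^{n+1}+eCH_n=z^{n+1}+t\,eZH_n=z^{n+1}+t\,(eH_n)Z .
\]
On the other hand, \eqref{eq:GH} and~\eqref{eq:fix} give
\[
eG_{n+1}=z^{n+1}+t\,(eG_n)Z .
\]
Since $eG_0=eH_0=e$, identity~\eqref{eq:goal} follows by induction.
\end{proof}

\section{Block descents in ordered set partitions}\label{sec:OP}

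This section proves Theorem~\ref{thm:OP}. We adapt three classical devices: barred permutations~\cite{GS}, insertion for the major index~\cite{Ca}, and the path encodings of~\cite{FV,KZ}. Write $[j]_q=(1-q^j)/(1-q)$.

\subsection{Starred partitions}

A \emph{starred partition} is a partition $\pi\in\OP_n^k$ with stars placed in the $k+1$ spaces before, between and after its blocks, so that each block descent receives at least one star. Let $\st$ be the number of pairs consisting of a block and a star to its right. Summing over all ways to star a given $\pi$, we get
\[
\sum t^{\text{number of stars}}\,q^{\st}=\frac{t^{\bDes\pi}\,q^{\bMAJ\pi}}{(1-t)(1-tq)\cdots(1-tq^k)} .
\]
It is thus enough to fix the number $m$ of stars and to show that $\MIL+\st$ and $\MAK+\st$ are equidistributed. We prove that both have the generating polynomial $c_{n,k}$ defined by $c_{0,0}=1$, $c_{n,k}=0$ unless $0\le k\le n$, and
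\begin{equation}\label{eq:c}
c_{n+1,k}=[k]_q\,c_{n,k}+q^{k-1}[n+m+2-k]_q\,c_{n,k-1}.
\end{equation}

\subsection{The statistic $\MIL$}

Write each block in decreasing order and erase the bars. The starred partitions become all the words made of the letters $1,\ldots,n$, each used once, and $m$ stars. The blocks are the maximal decreasing factors without stars. Call the last letter of a block an \emph{end}. Then $\MIL+\st$ is the sum, over the ends, of the number of symbols to their right.

Take such a word with $k$ ends and insert a new smallest letter. It is always an end. If it is placed just after the $j$th end, it extends that block, and the statistic grows by $j-1$. These places contribute $[k]_q$.

In each of the other $n+m+1-k$ places, the old ends remain ends and the number of blocks grows by one. The statistic grows by the number of ends on the left plus the number of symbols on the right. This equals $k$ plus the number of symbols on the right which are not ends. The latter number takes each value $0,\ldots,n+m-k$ once. These places contribute $q^k[n+m+1-k]_q$, and~\eqref{eq:c} follows.

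\subsection{The statistic $\MAK$}

Start with $m$ stars and insert the letters $n,n-1,\ldots,1$ in turn. Each letter creates a block or joins an \emph{open} block. That block is then either left open or \emph{closed} for good. At the end all blocks must be closed. The number $\rsb_i$ counts the open blocks to the right of $i$ when $i$ is inserted.

The result is a starred partition if and only if no block is created immediately after a closed block. Indeed, if a block is created immediately after a closed block $B$, then in the end $B$ is followed, with no star between, by a block of smaller letters. Conversely, at a block descent without a star, the right block was created immediately after the left one, when the latter was already closed.

Suppose that $s$ letters have been inserted and $h$ blocks are open. The next letter is $n-s$. Joining an open block contributes $[h]_q$ to the generating polynomial of $\MAK+\st$. A new block can go at the far left, or just after a star or an open block. Over these places, the number of stars and open blocks on its right takes each value $0,\ldots,h+m$ once. The term $n-\max B$ of the new block $B$ equals $s$. So a new block contributes $q^s[h+m+1]_q$.

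Let $z$ mark the blocks and $y$ the open blocks. The insertion of $n-s$ acts as the linear map
\[
L_s:\ y^h\longmapsto[h]_q\,(y^{h-1}+y^h)+zq^s[h+m+1]_q\,(y^h+y^{h+1}),
\]
that is,
\[
L_sF(y)=\frac{1+y}{(1-q)y}\Big((1+zq^sy)F(y)-(1+zq^{s+m+1}y)F(qy)\Big).
\]
We want the coefficient of $y^0z^k$ in $L_{n-1}\cdots L_0\,1$. For $0\le k\le s$ put
\[
\varphi_{s,k}(y)=\prod_{j=0}^{k-1}(1+q^jy)\prod_{j=k}^{s-1}(1+zq^jy).
\]
Directly from the definition,
\begin{gather*}
(1+zq^sy)\,\varphi_{s,k}(y)=\varphi_{s+1,k}(y),\qquad (1+y)\,\varphi_{s,k}(qy)=\varphi_{s+1,k+1}(y),\\
(1+q^ky)\,\varphi_{s+1,k}(y)=(1+zq^ky)\,\varphi_{s+1,k+1}(y).
\end{gather*}
Using the first two identities and then the third, we obtain
\begin{align*}
L_s\varphi_{s,k}&=\frac{(1+y)\varphi_{s+1,k}-(1+zq^{s+m+1}y)\varphi_{s+1,k+1}}{(1-q)y}\\
&=[k]_q\,\varphi_{s+1,k}+zq^k[s+m+1-k]_q\,\varphi_{s+1,k+1}.
\end{align*}
By~\eqref{eq:c} and induction, $L_{n-1}\cdots L_0\,1=\sum_kc_{n,k}z^k\varphi_{n,k}$. Since $\varphi_{n,k}(0)=1$, the required coefficient is $c_{n,k}$. This proves Theorem~\ref{thm:OP}. \qed

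\section{Concluding remarks and open problems}\label{sec:end}

\subsection{An equivalence without a reversing map}\label{sec:example}

One might hope that Theorem~\ref{thm:converse}(3) holds for all patterns without repeated letters. It does not. Let $\cP=\{p\}$, where
\[
p=16\ 13\ 15\ 11\ 14\ 10\ 9\ 12\ 8\ 1\ \da\ 7\ 4\ 6\ 3\ 2\ \da\ 5 .
\]
The first two blocks are copies of $\sigma=10\ 7\ 9\ 5\ 8\ 4\ 3\ 6\ 2\ 1$ and $\beta=53421$. The set $\cP$ is not separated, because the cluster $\sigma$ contains $95843$ followed by $6$. Nevertheless $p\sim_*\Rev p$ on every $\cP$-complete collection.

To see this, consider an ascent of a cluster, with one letter before it and two after it. These five letters are order isomorphic to $52413$, $53421$ or $43521$. The first and third forms arise only as the first and last ascents of a copy of $\sigma$. Call a \emph{core} the factor of a copy of $\sigma$ corresponding to $7958436$, or an ascent lying in no such factor. The three forms are distinct and there are no two consecutive ascents, so distinct cores are disjoint. They are not adjacent, since each is followed by two descents. Each core is preceded by a letter above all its letters and followed by a letter below all of them. So the cluster splits into cores and single letters, each part lying entirely above the next.

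Two facts follow. First, at most two letters of a cluster have values strictly between the last two letters of a copy of $\sigma$. So the first two blocks of an instance of $p$ never lie in one cluster. Second, given a copy of $\beta$, consider the letters of the cluster with values strictly between those of its ascent. Either there are none, or there is exactly one on each side of the copy.

Now take $(\pi,S)$ and $(\pi',S')$ as in Section~\ref{sec:main}, and fix factors of $\pi$ forming the first two blocks of an instance of $p$. They lie in different pieces, by the first fact. By the second, equally many letters complete them to an occurrence of $p$ in $\pi$ and to an occurrence of $\Rev p$ in $\pi'$. The equivalence follows from~\eqref{eq:IE}.

\subsection{Open problems}

Theorem~\ref{thm:converse} does not determine all patterns $p$ such that $p\sim_*\Rev p$ on every run-complete collection, and the example shows that the answer must go beyond separation. For piecewise decreasing patterns with repeated letters, we have proved the converse only for reversing maps. We have not addressed the converse on the single collection $\Sym$.

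The proofs of Theorems~\ref{thm:four} and~\ref{thm:OP} are algebraic. It would be interesting to have direct bijections.

\end{document}
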